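\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\Bin}{Bin}

\title{Optimal Expansion and Longest Cycles in Supercritical Percolation on High-dimensional Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bond percolation with $p=c/d$, for any constant $c>1$, on a $d$-regular $n$-vertex Cartesian product of connected regular graphs of bounded order. Diskin, Erde, Kang and Krivelevich estimated the edge-expansion, diameter and mixing time of the giant component $L_1$ up to factors polylogarithmic in $d$, and found a cycle of length $\Omega(n/(d\ln d))$.

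We determine the vertex- and edge-isoperimetric profiles of $L_1$ up to constant factors, at all scales, and deduce that $L_1$ has diameter $\Theta(d)$ and mixing time $\Theta(d^2)$. We then prove that the circumference is $(f(c)+o(1))n$, where $f$ is a positive continuous function that does not depend on the host graph, and that the same formula holds in $G(n,c/n)$. The profiles and the asymptotics of the circumference are new even for the hypercube.
\end{abstract}

\section{Introduction}
\subsection{Background and motivation}

Given a graph $G$, the percolated graph $G_p$ retains each edge of $G$ independently with probability $p$. For many $d$-regular hosts, $G_p$ acquires a giant component $L_1$ when $pd$ passes $1$, just as the binomial random graph does. This paper asks how far the resemblance extends to the internal structure of $L_1$.

Our hosts are Cartesian products $G=\square_{j=1}^tG^{(j)}$. The vertex set of $G$ is $\prod_jV(G^{(j)})$, and an edge of $G$ changes one coordinate along an edge of the corresponding \emph{base graph} $G^{(j)}$. For a fixed integer $C\ge2$, let $\cG_C$ be the class of products whose base graphs are connected, regular, and have between $2$ and $C$ vertices. It contains the hypercube $Q^d$, as well as tori and Hamming graphs of bounded side length. We write $n$ for the order of $G$ and $d$ for its degree.

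The phase transition was established for $Q^d$ in \cite{AKS82,BKL} and for $\cG_C$ in \cite{DEKK22}. Extending and improving \cite{EKK}, Diskin, Erde, Kang and Krivelevich proved the following.

\begin{thm}[\cite{DEKK24}]\label{old}
Let $G\in\cG_C$ and $p=(1+\epsilon)/d$, with $\epsilon>0$ a small constant. Then \whp\footnote{With probability tending to $1$ as $d\to\infty$.} $L_1$ has edge-expansion $\Omega(1/(d\ln d))$, vertex-expansion $\Omega(1/(d^2\ln d))$, diameter $O(d\ln^2d)$, mixing time $O(d^2\ln^2d)$, and a cycle of length $\Omega(n/(d\ln d))$.
\end{thm}

They asked whether the logarithms in the diameter and the mixing time are needed, and whether there is a cycle of linear length. Their isoperimetric inequalities for the host were later sharpened by Diskin and Samotij \cite{DS}, and expansion $\Omega(1/(d\ln d))$ for large sets was extended to other hosts in \cite{DKKM}.

Stronger results are known for the hypercube. Anastos, Diskin, Lichev and Zhukovskii \cite{ADLZ} obtained edge-expansion $\Omega(1/d)$, diameter $\Theta(d)$ and mixing time $\Theta(d^2)$. Anastos, Diskin, Erde, Kang, Krivelevich and Lichev \cite{ADEKKL} found a cycle of length $(1-o_c(1))2^d$ for large $c=pd$. Very recently Anastos \cite{A26} showed that the circumference is $\Theta(\epsilon^22^d)$ when $pd=1+\epsilon$.

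In $G(n,c/n)$, cycles of linear length exist for all $c>1$ \cite{AKS81}. The circumference divided by $n$ is known to converge for large $c$, by Anastos and Frieze \cite{AF}, and for $c\ge20$, by Anastos \cite{A21}. We are not aware of a proof of convergence for smaller $c$.

\subsection{Main results}

For $S\subseteq V(G)$, let $N(S)$ and $\partial(S)$ be the external neighbourhood and the edge-boundary of $S$ in $G_p$. We call $S$ \emph{connected} if $G_p[S]$ is connected, and we identify components with their vertex sets. Put
\[
h_k=\ln\frac{\ee n}{k},\qquad \psi(k)=\min\left\{\frac{h_k}{d},\frac1{h_k}\right\}.
\]

\begin{theorem}\label{t:exp}
Let $C\ge2$, $c>1$ and $\zeta>0$ be constants, let $G\in\cG_C$ and let $pd\to c$. There are constants $\gamma,K>0$ such that \whp, for every $1\le k\le|L_1|-\zeta n$,
\begin{enumerate}[(a)]
\item if $k\ge Kd$, then every connected $S\subseteq L_1$ of size $k$ has $|N(S)|\ge\gamma kh_k/d$;
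\item every $S\subseteq L_1$ of size $k$ has $|N(S)|\ge\gamma k\psi(k)$;
\item some $S\subseteq L_1$ of size $k$ has $|\partial(S)|\le K(1+k\psi(k))$.
\end{enumerate}
\end{theorem}

Since $1\le|N(S)|\le|\partial(S)|$, the least vertex-boundary and the least edge-boundary of a $k$-set are both $\Theta(1+k\psi(k))$. In particular, $L_1$ itself has vertex-expansion $\Theta(1/d)$. The profile is not monotone: the expansion factor peaks at $\Theta(d^{-1/2})$ when $h_k$ is of order $\sqrt d$. Part (a) is the bound that giant components of sub-products show to be best possible (see the discussion in \cite[Section 1.2]{DEKK24}).

\begin{theorem}\label{t:diam}
Let $G\in\cG_C$ and $pd\to c>1$. Then \whp\ $L_1$ has diameter $\Theta(d)$, and the lazy random walk on $L_1$ has mixing time $\Theta(d^2)$.
\end{theorem}

For the longest cycle we obtain the leading constant as well.

\begin{theorem}\label{t:cyc}
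There is a continuous non-decreasing function $f\colon(1,\infty)\to(0,1)$ with the following property. Let $G\in\cG_C$ or $G=K_n$, and let $pd\to c>1$. Then \whp\ the longest cycle and the longest path in $G_p$ both have length $(f(c)+o(1))n$.
\end{theorem}

Theorems \ref{t:diam} and \ref{t:cyc} answer the questions of \cite{DEKK24} mentioned above. Theorem \ref{t:cyc} also transfers every estimate on the circumference of $G(n,c/n)$, for constant $c$, to all of $\cG_C$. For example, Frieze's theorem \cite{F} gives $f(c)=1-(1+o_c(1))c\ee^{-c}$ as $c\to\infty$. For constant $pd$, this confirms the conjecture of \cite{ADEKKL} that some cycle of $Q^d_p$ misses only an $\ee^{-\Omega(pd)}$ fraction of the vertices.

Section \ref{s:out} outlines the proofs and Section \ref{s:pre} collects lemmas. The three theorems are proved in Sections \ref{s:exp}, \ref{s:con} and \ref{s:cyc}. Section \ref{s:dis} describes what remains open.

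\section{Outline of the proofs}\label{s:out}

Theorem \ref{t:exp} is proved by thinning and sprinkling. Thinning goes back to \cite{ACCFR}, and was applied to expansion in \cite{ADLZ,DLRSV}. If $N(S)$ is small, then a random deletion of vertices removes all of it with a probability that is not too small. The large components then fall into two groups with no path between them, which a sprinkling argument in the style of \cite{DEKK24} shows to be far less likely. Two ingredients give vertex-expansion at all scales. One is a coupling that compares vertex deletion with edge thinning. The other is an edge count which shows that a poorly expanding set survives thinning, and which takes the place of the stability principle of \cite{ADLZ}.

By Theorem \ref{t:exp}(a), balls of radius $O(d)$ have density $\ee^{-\rho^2d}$, for any fixed $\rho>0$. By concentration of measure, two such balls come within Hamming distance $2\rho d$ of each other in exponentially many places. Sprinkling bridges one of these gaps, and this bounds the diameter.

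For Theorem \ref{t:cyc} we relax the circumference to a linear programme. Like the matching number \cite{EL}, its value is determined by the local limit, and this defines $f$. Edmonds' theorem rounds a solution to a family of long paths, and tapering the weights near the ends of these paths shows that $f$ is continuous. We then repeatedly merge paths in pairs through a random reservoir, and finally link them through one layer of the product. Reservoirs and connections through spare subcubes were used for the hypercube in \cite{ADEKKL,A26}.

\section{Preliminary lemmas}\label{s:pre}

Unless stated otherwise, $G\in\cG_C$, $pd\to c>1$ and $d$ is large. Note that $t\le d\le Ct$ and $2^t\le n\le C^t$. Edges of $G_p$ are called \emph{open}. We write $e(S)$ for the number of open edges inside $S$ and $\vol(S)$ for the sum of the degrees of $S$ in $G_p$. A subscript $G$ refers to the host. A component of a subgraph $H\subseteq G$ is \emph{large} if it has at least $D=d^{10}$ vertices, and \emph{small} otherwise. Let $\Lambda(H)$ be the union of the large components, and let $\Lambda=\Lambda(G_p)$. The function $k\mapsto kh_k$ is increasing on $(0,n]$.

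We use Chernoff's bounds, including $\PP(\Bin(m,p)\ge s)\le(\ee mp/s)^s$. We also use McDiarmid's inequality: if a function of $m$ independent variables changes by at most $b$ when one variable changes, then each of its tails at distance $s$ from the mean has probability at most $\exp(-2s^2/(mb^2))$.

Let $y=y(c)$ be the survival probability of the Poisson($c$) Galton--Watson tree. Recall that $c(1-y)<1$ and $\ee c\,\ee^{-c}<1$. For \emph{any} $d$-regular graph with $d\to\infty$ and $pd\to c$, breadth-first search couples the fixed-radius ball of $G_p$ around any vertex with that of this tree, with error probability $o(1)$. The balls around two random vertices are asymptotically independent. We refer to this as \emph{local convergence}.

\begin{lemma}\label{l:host}
Let $S\subseteq V(G)$ have size $k\ge1$. Then
\begin{enumerate}[(i)]
\item $2e_G(S)\le Ck\log_2k$ \textup{\cite[Theorem 1]{DEKK24}};
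\item $|\partial_G(S)|\ge\frac{k}{C-1}\log_C(n/k)$ \textup{\cite[Theorem 2]{DEKK24}}.
\end{enumerate}
Moreover, each vertex lies in at most $(\ee d)^{k-1}$ subtrees of $G$ of order $k$ \textup{\cite[Lemma 2]{BFM}}.
\end{lemma}

The next two lemmas are standard; compare \cite[Section 3]{DEKK24}.

\begin{lemma}\label{l:part}
A connected graph with maximum degree at most $\Delta$, vertex weights in $(0,w]$ and total weight at least $\ell$ can be partitioned into connected sets with weights in $[\ell,w+(\Delta+1)\ell]$.
\end{lemma}
\begin{proof}
Root a spanning tree, and repeatedly cut off a lowest vertex whose subtree has weight at least $\ell$, together with that subtree. Each such part has weight at most $w+\Delta\ell$. Add the remainder, of weight less than $\ell$, to an adjacent part.
\end{proof}

\begin{lemma}\label{l:match}
If $F$ is a set of at least $sd$ edges of $G$, $s\to\infty$ and $q=\Theta(1/d)$, then with probability $1-\ee^{-\Omega(s)}$ the graph $G_q$ contains a matching of $\Omega(s)$ edges of $F$.
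\end{lemma}
\begin{proof}
Build a matching greedily, querying only edges disjoint from it. While it has at most $s/4$ edges, it blocks at most $sd/2$ edges. So its final size dominates $\min\{s/4,\Bin(\lfloor sd/2\rfloor,q)\}$.
\end{proof}

The following coupling is in the spirit of \cite{LSS}. Here $G_p-T$ is obtained by deleting all edges that meet $T$.

\begin{lemma}\label{l:coup}
Let $\delta>0$ be small, let $T$ contain each vertex independently with probability $\delta$, independently of $G_p$, and let $p_1=(1-6\ee^c\delta)p$. There is a random graph $H_1\subseteq G_p-T$ that is distributed as $G_{p_1}$ and, given $G_p$ and $T$, contains each edge of $G_p-T$ with probability at least $p_1/p$.
\end{lemma}
\begin{proof}
Reveal the edges of $H=G_p-T$ one at a time. Condition on the history and on $T\setminus\{u\}$. If an edge at $u$ has already appeared, then $u\notin T$. Otherwise, by Bayes' rule, $u\in T$ with probability at most $\delta/((1-\delta)(1-p)^d)\le3\ee^c\delta$. So, given the history, the next edge lies in $H$ with some probability $\pi\in[p_1,p]$. If it does, put it in $H_1$ with probability $p_1/\pi$. Each edge then enters $H_1$ with conditional probability exactly $p_1$.
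\end{proof}

Given constants $\beta,B>0$, call a connected set $S$ \emph{typical} if
\[
(2+\beta)|S|\le\vol(S)\le B|S|\qquad\text{and}\qquad e(S)\le(1+\beta/8)|S|.
\]
A component of $G_p$ is never typical, since it has $\vol(S)=2e(S)$.

\begin{lemma}\label{l:typ}
There are constants $\beta\in(0,1)$, $B\ge1$ and $k_0$ such that, for $k_0\le k\le d^{13}$, each vertex lies in an atypical connected set of size $k$ with probability at most $\ee^{-\beta k}$. Moreover, for each $\eta\in(0,1)$ there is $\gamma_0>0$ such that \whp\ the following hold.
\begin{enumerate}[(P1)]
\item For every integer $\ell\ge\sqrt d$, the union $Z_\ell$ of the atypical connected sets with size in $[\ell,d^{13}]$ has $|Z_\ell|\le n\ee^{-\beta\ell/2}$.
\item Every non-empty $X\subseteq V(G)$ has $\vol(X)\le B|X|h_{|X|}$.
\item Every connected $S$ with $|S|\ge d$ and $|N(S)|\le\gamma_0|S|$ has $\vol(N(S))\le\eta|S|$.
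\end{enumerate}
\end{lemma}
\begin{proof}
The expected number of open trees of order $k$ through a given vertex is at most $(\ee pd)^k$. Condition on one such tree being open, and let $S$ be its vertex set. By Lemma \ref{l:host}(i), $e_G(S)=O(k\ln d)$, and so $|\partial_G(S)|=(1-o(1))kd$.

If $\vol(S)<(2+\beta)k$, then $|\partial(S)|\le\beta k+2\le2\beta k$. This has probability at most $\exp(-(c-g(\beta)-o(1))k)$, where $g(\beta)\to0$ as $\beta\to0$. If $\vol(S)>Bk$, then $(B-2)k/2$ of at most $kd$ further edges are open. If $e(S)>(1+\beta/8)k$, then $\beta k/8$ of $O(k\ln d)$ further edges are open. Since $\ee c\,\ee^{-c}<1$, for small $\beta$ and large $B$ each of the three cases contributes at most $\ee^{-2\beta k}$. This proves the first claim, and (P1) follows by Markov's inequality and a union bound over $\ell$.

There are at most $\ee^{jh_j}$ sets of size $j$, and for large $B$ each violates (P2) with probability at most $\ee^{-3jh_j}$. Summing over $j$ gives (P2).

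Suppose that $S$ violates (P3), and let $k=|S|$ and $X=N(S)$. Take an open spanning tree of $S\cup X$ in which the vertices of $X$ are leaves. If $\gamma_0\le\eta/2$, then at least $\eta k/4$ further edges meeting $X$ are open. The probability that such a configuration exists is at most $kn(2\ee pd)^{2k}(4\ee\gamma_0pd/\eta)^{\eta k/4}$. As $n\le C^k$, this is at most $\ee^{-k}$ for small $\gamma_0$.
\end{proof}

By (P1) there is a constant $K_0$ with $Z_{K_0d}=\varnothing$. Hence \whp\ all small components of $G_p$ have order less than $K_0d$. Also, by Lemma \ref{l:part}, \whp
\begin{equation}\label{e:vol}
\vol(S)\le B|S|\qquad\text{for every connected $S$ with $|S|\ge K_0d$.}
\end{equation}

\begin{lemma}\label{l:conc}
Uniformly in $v$, we have $\PP(v\in\Lambda)=y+o(1)$. For every fixed $Y\subseteq V(G)$, the variable $|Y\cap\Lambda|$ deviates from its mean by $s$ or more with probability at most $2\exp(-s^2/(nd^{21}))$.
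\end{lemma}
\begin{proof}
For fixed $k\ge k_0$, the component of $v$ has order in $[k,D)$ with probability $O(\ee^{-\beta k})$, by Lemma \ref{l:typ}. The first claim now follows from local convergence. Changing one edge changes $\Lambda$ by at most $2D$ vertices, so the second follows from McDiarmid's inequality.
\end{proof}

\section{Expansion in the giant component}\label{s:exp}

\subsection{Poorly expanding sets survive thinning}

\begin{lemma}\label{l:rob}
There are constants $\eta,\gamma_1,K>0$ such that \whp\ $G_p$ has the following property. Let $S\subseteq\Lambda$ have size $k\ge1$, and suppose that either
\begin{enumerate}[(A)]
\item $S$ is connected, $k\ge Kd$ and $|N(S)|\le\gamma_1kh_k/d$; or
\item $|N(S)|\le\gamma_1k\psi(k)$.
\end{enumerate}
Then any random subgraph $J\subseteq G_p[S]$ that contains each edge with probability at least $1-\eta$ satisfies $|\Lambda(J)|\ge\eta k$ with probability at least $3/4$. In particular, $k\ge D$.
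\end{lemma}
\begin{proof}
Let $\eta=\beta/(100B)$ and assume (P1)--(P3). Put $X=N(S)$ and $\ell=\lceil(4/\beta)\max\{h_k,\sqrt d\}\rceil$. Then $|Z_\ell|\le k\ee^{-\sqrt d}$, and $\ell\le Kd$ for a suitable $K\ge1$. Let $W$ be the union of the components of $G_p[S\cup X]$ of order at least $\ell$, and let $w=|W|$. We claim that for small $\gamma_1$,
\begin{equation}\label{e:W}
\vol(X)\le\eta k\qquad\text{and}\qquad w\ge k/2.
\end{equation}
In case (A), this follows from (P3), since $h_k=O(d)$ and $W=S\cup X$. In case (B), note that $\psi=\psi(k)\le1/\max\{h_k,\sqrt d\}$. So (P2) gives
\[
\vol(X)\le Bk\gamma_1\psi\left(h_k+\ln\frac1{\gamma_1\psi}\right)\le Bk(\gamma_1+\sqrt{\gamma_1}).
\]
Also, each component of $G_p[S\cup X]$ either meets $X$ or is a large component of $G_p$. Hence at most $\ell|X|\le5\gamma_1k/\beta$ vertices of $S$ lie outside $W$. This proves \eqref{e:W}.

Let $S_0=S\cap W$ and $J_0=J[S_0]$. By Markov's inequality, with probability at least $3/4$ the graph $J_0$ has at least $(1-4\eta)e(S_0)$ edges. Fix such a $J$. Contract each small component of $J_0$ in $G_p[W]$ to one vertex, weighted by its order, and apply Lemma \ref{l:part} to each component of the resulting graph. This partitions $W$ into connected sets with sizes in $[\ell,d^{13}]$, so that each small component of $J_0$ lies inside one part.

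The atypical parts lie in $Z_\ell$. They therefore contain $o(k)$ vertices and, by Lemma \ref{l:host}(i), span $o(k)$ edges in total. It follows that $\vol(W)\ge(2+\beta-o(1))w$, and that the small components of $J_0$ have at most $(1+\beta/8+o(1))w$ edges in total. Every open edge meeting $W$ lies inside $S_0$ or meets $X$, so by \eqref{e:W},
\[
e(S_0)\ge\tfrac12\vol(W)-\vol(X)\ge(1+\beta/2-2\eta-o(1))w.
\]
Thus the large components of $J_0$ have at least $\beta w/4\ge\beta k/8$ edges. By \eqref{e:vol}, they have at least $\beta k/(8B)\ge\eta k$ vertices.
\end{proof}

\subsection{Large components are hard to separate}

In this subsection $H_0\subseteq H_1$ are $G_{p_0}$ and $G_{p_1}$ in the standard coupling, where $p_id\to c_i$ and $1<c_0<c_1$. Given $\epsilon>0$, call a vertex $v$ \emph{remote} if at most $2\epsilon d^2$ of the $d^2$ two-step walks from $v$ in $G$ end in $\Lambda(H_0)$. The next proof uses a sparsification step, an idea that also appears in \cite{ADLZ}.

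\begin{lemma}\label{l:rem}
If $\epsilon>0$ is a small enough constant and $s\ge d^5$, then there are at least $s$ remote vertices with probability $\ee^{-\Omega(s)}$.
\end{lemma}
\begin{proof}
Let $W_v$ be the set of ends of two-step walks from $v$. Two distinct vertices have at most $C$ common neighbours, so $d^2/(2C)\le|W_v|\le d^2$. Suppose that there are at least $s$ remote vertices.

Start with $U=\varnothing$. While some remote vertex $v_i$ has $|W_{v_i}\cap U|\le\epsilon d^2$, put $R_i=W_{v_i}\setminus(U\cup\Lambda(H_0))$, let $U_i$ be the union of the components of $H_0$ that meet $R_i$, and add $U_i$ to $U$. The set $R_i$ omits at most $3\epsilon d^2$ vertices of $W_{v_i}$. So the sets $U_i$ are disjoint and satisfy $d^2/(4C)\le|U_i|\le d^{12}$. Each vertex lies in at most $d^2$ sets $W_v$, so $|U|\ge\epsilon s$ when the process stops.

Fix $\theta>0$ with $(1-3\theta)c_0>1$. Go through the $U_i$ in order, and accept $U_i$ if it sends at most $\theta d|U_i|$ edges of $G$ to the sets accepted so far. Let $U'$ be the union of the accepted sets, and let $u=|U'|$. The rejected sets have total size at most $u/\theta$, so $u\ge\theta\epsilon s/2$. By Lemma \ref{l:host}(i), $e_G(U')\le(\theta+o(1))du$, and hence $|\partial_G(U')|\ge(1-3\theta)du$.

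The set $U'$ is the union of the components meeting the union $R'$ of the accepted $R_i$. There are at most $4Cu/d^2$ such $R_i$, each determined by $v_i$ and the omitted vertices. So, given $u$, there are at most $\exp((g(\epsilon)+o(1))u)$ choices for $R'$, where $g(\epsilon)\to0$ as $\epsilon\to0$.

For a fixed $R'$, explore $H_0$ from $R'$, querying only edges to undiscovered vertices. The outcome described above needs at least $(1-3\theta)du$ queries with at most $u$ successes. This has probability at most $\ee^{-\alpha u}$, where $\alpha>0$ does not depend on $\epsilon$. Choose $\epsilon$ with $g(\epsilon)<\alpha/2$, and sum over $u$.
\end{proof}

\begin{lemma}\label{l:sep}
Let $D\le a\le n/2$. The probability that $\Lambda(H_0)$ has a partition $A\cup A'$ with $|A|=a\le|A'|$ and no $A$--$A'$ path in $H_1$ is $\exp(-\Omega(ah_a/d))$.
\end{lemma}
\begin{proof}
Let $m=ah_a/d\ge d^9$. By Lemma \ref{l:host}(ii), there is a constant $\kappa>0$ such that every bipartition of $V(G)$ with both sides of size at least $a$ is crossed by at least $2\kappa md$ edges. Condition on $H_0$. By Lemma \ref{l:rem}, we may assume that fewer than $\kappa m$ vertices are remote. The set $A$ must be a union of at most $a/D$ of the at most $n/D$ large components, which leaves at most $(\ee n/a)^{a/D}=\ee^{o(m)}$ choices. Fix one.

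Let $A_1$ be the set of vertices with at least $\epsilon d/2$ neighbours in $A$, and let $A_2$ be the set of vertices with at least $\epsilon d/2$ neighbours in $A_1$, all in $G$. Define $A_1'$ and $A_2'$ likewise. A vertex outside $A_2\cup A_2'$ is remote. So $(A,A')$ extends to a bipartition of $V(G)$ in which the non-remote vertices of the two sides lie in $A\cup A_2$ and $A'\cup A_2'$, respectively. At least $\kappa md$ crossing edges avoid the remote vertices.

Write $H_1$ as the union of $H_0$ and five independent copies of $G_q$, where $q=\Theta(1/d)$. We apply Lemma \ref{l:match} at most five times, each time with failure probability $\ee^{-\Omega(m)}$. The first copy gives a matching of $\Omega(m)$ edges $u_iu_i'$ with $u_i\in A\cup A_2$ and $u_i'\in A'\cup A_2'$. If at least half of the $u_i$ lie in $A$, keep only those pairs. Otherwise, $\Omega(md)$ edges join the $u_i$ to $A_1$, and the second copy matches $\Omega(m)$ of the $u_i$ to distinct vertices of $A_1$. The third copy then matches $\Omega(m)$ of these vertices to distinct vertices of $A$. In either case, $\Omega(m)$ distinct vertices $u_i'$ are joined to $A$ in $H_1$. Using the last two copies in the same way, we join one of them to $A'$.
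\end{proof}

\subsection{Proof of Theorem \ref{t:exp}}

\begin{proof}[Proof of (a) and (b)]
We first prove both statements with $\Lambda$ in place of $L_1$. Take $\eta,\gamma_1,K$ from Lemma \ref{l:rob}, and assume $\zeta<1$. Take $T$ and $H_1$ from Lemma \ref{l:coup}, and form $H_0$ by keeping each edge of $H_1$ independently with probability $1-\delta$. Here $\delta>0$ is a constant so small that $p_0=(1-\delta)p_1$ satisfies $\lim p_0d>1$ and $(1-\delta)^2p_0/p\ge1-\eta$. Let $\gamma\le\gamma_1\zeta/2$.

Let $\mathcal E_k$ be the event that $G_p$ has the property in Lemma \ref{l:rob} and that some $S\subseteq\Lambda$ of size $k\le|\Lambda|-\zeta n$ violates (a) or (b). This event is empty unless $k\ge D$. Fix $G_p\in\mathcal E_k$ and such a set $S$, and put
\[
m=kh_k/d,\qquad X=N(S),\qquad S'=\Lambda\setminus(S\cup X).
\]
Then $|X|\le\gamma m\le\gamma n/d$. Hence $|S'|\ge\zeta n/2$, and since $N(S')\subseteq X$, the set $S'$ satisfies (B).

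We have $X\subseteq T$ with probability at least $\delta^{\gamma m}$. Given this, each open edge inside $S$ or $S'$ lies in $H_0$ with probability at least $1-\eta$. So, by Lemma \ref{l:rob}, with conditional probability at least $1/2$ both $\Lambda(H_0)\cap S$ and $\Lambda(H_0)\cap S'$ have size at least $\eta\zeta k/2$. These two sets partition $\Lambda(H_0)$, and no path of $H_1$ joins them. Summing the bound of Lemma \ref{l:sep} over $a\ge\max\{D,\eta\zeta k/2\}$, we obtain
\[
\tfrac12\delta^{\gamma m}\,\PP(\mathcal E_k)\le n\ee^{-\alpha m}
\]
for a constant $\alpha>0$ that does not depend on $\gamma$. Since $m\ge d^9$, for small $\gamma$ we get $\sum_k\PP(\mathcal E_k)=o(1)$.

By Lemma \ref{l:conc}, \whp\ $|\Lambda|=(y+o(1))n$. If there were two large components, the smaller would violate (b) with $\zeta=y/3$. So \whp\ $\Lambda=L_1$.
\end{proof}

A \emph{pendant path} is an induced path of $G_p$ with exactly one boundary edge, which meets one of its ends.

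\begin{lemma}\label{l:pend}
There are constants $B_1,\kappa>0$ such that \whp, for every $1\le\ell\le\kappa d$, $L_1$ contains at least $n\ee^{-B_1\ell}/d^2$ disjoint pendant paths of order $\ell$.
\end{lemma}
\begin{proof}
Write $G=G'\square G^{(t)}$, and fix an edge $zz'$ of $G^{(t)}$. We count the $v\in V(G')$ such that $(v,z)$ is an end of a pendant path of order $\ell$ in $G'\times\{z\}$ with boundary edge $(v,z)(v,z')$, and $(v,z')$ lies in a large component of the percolated graph $G'\times\{z'\}$. These paths are disjoint, and \whp\ they all lie in $L_1$.

For $\ell\le d/3$, each $v$ is counted with probability at least $(d/2)^{\ell-1}p^\ell(1-p)^{\ell d}y/2\ge\ee^{-B_1\ell}/d$, for a suitable $B_1$. Choose $\kappa\le1/3$ with $\ee^{B_1\kappa d}\le n^{1/4}$. One edge changes the count by $O(D)$, so McDiarmid's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of (c)]
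Suppose first that $h_k\ge\sqrt d$. Let $\ell=\lfloor\kappa'h_k\rfloor$ for a small constant $\kappa'>0$. Lemma \ref{l:pend} gives at least $n\ee^{-h_k/2}/d^2\ge k$ disjoint pendant paths of order $\ell$. Take $\lfloor k/\ell\rfloor$ of them and an end segment of one more. This gives a $k$-set with at most $k/\ell+1$ boundary edges.

Now suppose that $h_k<\sqrt d$. Let $I_s$ consist of the first $s$ vertices in lexicographic order. Let $n_i$ be the order of the product of the last $t-i$ base graphs, and let $j=O(h_s)$ be least with $n_j\le s$. The first $j$ directions contribute at most $Cjs$ edges to $\partial_G(I_s)$. Direction $i>j$ contributes at most $Cn_{i-1}$, because $I_s$ splits at most one of the blocks obtained by fixing the first $i-1$ coordinates. Hence $|\partial_G(I_s)|=O(sh_s)$.

By Chernoff's bound and Lemma \ref{l:conc}, \whp\ $|\partial(I_s)|=O(sh_s/d)$ and $|I_s\cap L_1|\ge ys/2$ for all $s\ge n\ee^{-\sqrt d}$. Choose $s$ with $|I_s\cap L_1|=k$. Then $k\le s\le2k/y$, and $S=I_s\cap L_1$ satisfies $\partial(S)\subseteq\partial(I_s)$.
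\end{proof}

\section{Diameter and mixing time}\label{s:con}

By Lemma \ref{l:pend}, \whp\ $L_1$ contains a pendant path of order $\Theta(d)$. This path has stationary measure $o(1)$, and with probability at least $1/2$ a lazy walk started at its leaf stays in it for $\Omega(d^2)$ steps. Both lower bounds in Theorem \ref{t:diam} follow.

\begin{proof}[Proof of the upper bound on the diameter]
Choose $c_1\in(1,c)$ with $\ee c\,\ee^{-c_1}<1$ and $c-c_1<1$. Write $G_p=G_{p_1}\cup G_q$, where $p_1=c_1/d$ and $\delta/d\le q\le1/d$ for a constant $\delta>0$. Let $L_1'$ be the giant component of $G_{p_1}$.

Let $K_1$ be a large constant, and suppose that some connected set of size $K_1d$ misses $L_1'$. The components of $G_{p_1}$ that meet it form a set of some size $u\in[K_1d,d^{12}]$ which is connected in $G_p$ and has no boundary edge in $G_{p_1}$. By Lemma \ref{l:host}, this has probability at most
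\[
\sum_un(\ee pd)^u(1-p_1)^{(1-o(1))ud}=o(1).
\]
So \whp\ every vertex of $L_1$ is within distance $K_1d$ of $L_1'$, and it remains to join any two vertices of $L_1'$.

Let $\rho>0$ be a small constant. By Theorem \ref{t:exp}(a) for $G_{p_1}$, a ball in $L_1'$ with size between $Kd$ and $2n\ee^{-\rho^2d}$ grows by a factor of at least $1+\gamma\rho^2$ in one step. So \whp\ every ball in $L_1'$ of a suitable radius $O(d)$ has at least $2n\ee^{-\rho^2d}$ vertices. Condition on $G_{p_1}$, and let $A$ and $A'$ be two such balls.

By McDiarmid's inequality, applied to the Hamming distance from a set, any two sets of at least $n\ee^{-\rho^2d}$ vertices are within Hamming distance $2\rho d$ of each other. For small $\rho$, we have $\ee^{\rho^2d}\le n^{1/10}$, and a Hamming ball of radius $4\rho d$ has at most $(\ee C/(4\rho))^{4\rho d}\le n^{1/10}$ vertices. So we can greedily choose at least $n^{4/5}$ pairs $(a_i,a_i')\in A\times A'$, each at Hamming distance at most $2\rho d$, such that the $a_i$ are at mutual Hamming distance more than $4\rho d$. Geodesics of $G$ between different pairs are then disjoint.

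The distance $r$ between $a_i$ and $a_i'$ in $G$ is at most $2C\rho d$. A vertex at distance $j$ from $a_i'$ has at least $j/C$ neighbours closer to $a_i'$. Walking greedily from $a_i$, we therefore find a geodesic to $a_i'$ in $G_q$ with probability at least
\[
\prod_{j=1}^r\frac{\delta j}{2Cd}\ge\left(\frac{\delta r}{2\ee Cd}\right)^r\ge\left(\frac{\delta\rho}{\ee}\right)^{2C\rho d}\ge n^{-1/10}.
\]
These events are independent, so they all fail with probability at most $\exp(-\sqrt n)$. A union bound over the at most $n^2$ pairs of balls completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound on the mixing time]
Let $M=\vol(L_1)$, so that \whp\ $M=\Theta(n)$. Let $\Phi_j$ be the minimum of $|\partial(S)|/\vol(S)$ over connected $S\subseteq L_1$ with $2^{-j-1}M\le\vol(S)\le2^{-j}M$, and let $\Phi_j=1$ if there is no such set. By a theorem of Fountoulakis and Reed \cite[Theorem 1]{FR}, the mixing time is $O(\sum_{j=1}^{\lceil\log_2M\rceil}\Phi_j^{-2})$.

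Let $S$ be such a set. Since $\vol(L_1\setminus S)\ge M/2$, (P2) gives $|L_1\setminus S|\ge\zeta n$ for a constant $\zeta>0$. Take $K\ge K_0$ as in Theorem \ref{t:exp}. If $|S|\ge Kd$, then Theorem \ref{t:exp}(a), \eqref{e:vol} and $|S|\le2^{-j}M$ give
\[
|\partial(S)|/\vol(S)=\Omega(h_{|S|}/d)=\Omega(j/d).
\]
If $|S|<Kd$, then $S$ lies in a connected set of size $\lceil Kd\rceil$, so $\vol(S)=O(d)$ by \eqref{e:vol}. This can happen only when $2^{-j}M=O(d)$, and then $\vol(S)/|\partial(S)|\le2^{-j}M$. The sum is therefore $O(d^2\sum_jj^{-2})+O(d^2)=O(d^2)$.
\end{proof}

\section{The longest cycle}\label{s:cyc}

\subsection{A fractional relaxation}

For a graph $H$ and $x\in[0,1]^{E(H)}$, put $|x|=\sum_ex_e$ and $s_v=\frac12\sum_{e\ni v}x_e$. Define the \emph{defect} of $x$, and for $\lambda>0$ the value $\Psi_\lambda(H)$, by
\[
\dft(x)=\sum_v\Big((s_v-1)^++\sum_{e\ni v}(x_e-s_v)^+\Big),\qquad
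\Psi_\lambda(H)=\max_x\big(|x|-\lambda\dft(x)\big).
\]
At most one term of each inner sum is non-zero, so $\dft$ is $2$-Lipschitz in the $\ell^1$ norm. Hence adding an edge to $H$ increases $\Psi_\lambda$ by an amount in $[0,1+2\lambda]$. The indicator vector of a cycle has defect $0$, and that of a path has defect at most $1$. Therefore
\begin{equation}\label{e:upper}
\text{every path and every cycle of $H$ has length at most }\Psi_\lambda(H)+\lambda.
\end{equation}

\begin{lemma}\label{l:loc}
For each $\lambda>0$ there is a continuous non-decreasing function $f_\lambda$ such that $\Psi_\lambda(G_p)/n\to f_\lambda(c)$, in probability and in expectation, whenever $G$ is $d$-regular, $d\to\infty$ and $pd\to c$.
\end{lemma}
\begin{proof}
The objective is concave. Differentiate it term by term, taking the derivative of $s^+$ at $0$ to be $0$. This gives a supergradient whose coordinate at an edge $e$ has absolute value at most $1+2\lambda$, and depends only on the weights of the edges meeting $e$.

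Run $R$ steps of projected supergradient ascent on $[0,1]^{E(H)}$ from $x=0$, with step size $1/((1+2\lambda)\sqrt R)$. By the standard guarantee \cite[Theorem 3.2]{Bu}, the objective at the average iterate is within $(1+2\lambda)|E(H)|/\sqrt R$ of $\Psi_\lambda(H)$. This objective is a sum of terms $\phi_R(H,v)$ over the vertices, where $|\phi_R(H,v)|\le(1+\lambda)\deg(v)$ and $\phi_R(H,v)$ is determined by the isomorphism type of a ball of bounded radius around $v$.

The degrees in $G_p$ have bounded second moment. So, by local convergence, $\frac1n\sum_v\phi_R(G_p,v)$ converges in $L^1$ to a constant that depends only on $c$, $\lambda$ and $R$. Letting $R\to\infty$ gives the limit $f_\lambda(c)$. Monotonicity and continuity follow from the effect of adding an edge.
\end{proof}

We define
\[
f(c)=\inf_{\lambda>0}f_\lambda(c).
\]
This function is non-decreasing and upper semicontinuous, and hence right-continuous. The upper bound in Theorem \ref{t:cyc} follows from \eqref{e:upper}. In particular, $f(c)>0$ for $c>1$, by \cite{AKS81}.

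To round fractional solutions we use Edmonds' theorem \cite{Ed}. It states that non-negative edge weights on a graph are the edge marginals of a random matching if the total weight at each vertex is at most $1$ and the total weight inside each vertex set $U$ is at most $\lfloor|U|/2\rfloor$. It clearly suffices to check sets $U$ that induce connected subgraphs.

\begin{lemma}\label{l:round}
Let $H$ be an $n$-vertex graph of girth greater than $R$, and let $\ell\ge1$. Then $H$ has disjoint paths of order $\ell$ that cover at least $\Psi_{22\ell}(H)-5\ell(n+|E(H)|)/R$ vertices.
\end{lemma}
\begin{proof}
Take an optimal $x^*$, and put $x_{uv}=x^*_{uv}/\max\{1,s_u(x^*),s_v(x^*)\}$. Then $\|x-x^*\|_1\le2\dft(x^*)$, so $\dft(x)\le5\dft(x^*)$. Moreover, $x$ has $s_v\le1$ for all $v$.

Fix $v$, and let $b_v=2\sum_{e\ni v}(x_e-s_v)^+$. Subtract $b_v$ from the largest entry of $(x_e)_{e\ni v}$. The resulting vector has sum $2s'$ and entries in $[0,s']$, where $s'=s_v-b_v/2$. So it is $s'$ times a convex combination of indicator vectors of pairs. Also $s'+b_v\le1$. Hence there is a random set $F_v$ of at most two edges at $v$ with $\PP(e\in F_v)=x_e$ and $\PP(|F_v|=1)=b_v$.

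Form a graph $\Gamma$ with vertices $v',v''$ for each $v\in V(H)$, and a vertex $e_v$ for each incidence $v\in e$. Its edges are all the pairs $v'v''$, $v'e_v$ and $v''e_v$, and the pairs $e_ue_v$ for $e=uv$. Give them the weights
\[
z(v'v'')=\PP(F_v=\varnothing),\qquad z(v'e_v)=z(v''e_v)=x_e/2,\qquad z(e_ue_v)=1-x_e.
\]
The total weight is $1$ at $e_v$, and $1-b_v/2$ at each of $v'$ and $v''$.

Let $U$ induce a connected subgraph of $\Gamma$, with $|U|\le R$. The vertices $v$ with $v'$, $v''$ or some $e_v$ in $U$ induce a tree in $H$. Working outwards from a root, we can couple their sets $F_v$ so that the two ends of each tree edge agree on whether it is used. Match the $e_v$ with $e\in F_v$ into $\{v',v''\}$ uniformly at random, match $v'v''$ if $F_v=\varnothing$, and match $e_ue_v$ if $e$ is unused. On $\Gamma[U]$ this is a random matching with marginals $z$, so the weight inside $U$ is at most $\lfloor|U|/2\rfloor$. If instead $|U|>R$, then the weight inside $U$ is at most $|U|/2$, and $(1-1/R)|U|/2\le\lfloor|U|/2\rfloor$.

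Thus $(1-1/R)z$ is the vector of marginals of a random matching $M$ of $\Gamma$. The number $m$ of unmatched vertices satisfies
\[
\EE m\le2\dft(x)+2(n+|E(H)|)/R.
\]
Let $F$ consist of the edges $e=uv$ for which $e_u$ is matched into $\{u',u''\}$ and $e_v$ is matched into $\{v',v''\}$. Then $F$ has maximum degree at most two. Every edge $e=uv$ with $e_ue_v\notin M$ lies in $F$ unless $e_u$ or $e_v$ is unmatched, so $\EE|F|\ge|x|-\EE m$. If $v$ has degree one in $F$, then one of $v',v''$ is either unmatched, or matched to some $e_v$ for which $e_u$ is unmatched. So $F$ has at most $m$ vertices of degree one. It also has at most $n/R$ cycles.

Cutting the components of $F$ into paths of order $\ell$ therefore covers at least $|F|-\ell m-\ell n/R$ vertices. In expectation, this is at least $|x^*|-22\ell\dft(x^*)-5\ell(n+|E(H)|)/R$.
\end{proof}

For fixed $R$, \whp\ only $o(n)$ edges of $G_p$ lie in cycles of length at most $R$. Deleting them, and then letting $R\to\infty$, gives the following.

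\begin{corollary}\label{c:paths}
Let $G$ be $d$-regular, with $d\to\infty$ and $pd\to c$, and let $\ell$ be fixed. Then \whp\ $G_p$ has disjoint paths of order $\ell$ that cover at least $(f(c)-o(1))n$ vertices.
\end{corollary}

\subsection{Continuity}

Joining these paths will cost a small amount of edge probability. We must therefore rule out a jump of $f$.

\begin{lemma}\label{l:cont}
The function $f$ is continuous on $(1,\infty)$.
\end{lemma}
\begin{proof}
Only left-continuity remains, and by Lemma \ref{l:loc} we may work in $K_n$. Fix $c>1$. Let $\Delta$ be a large integer and let $c'=(1-\Delta^{-4})c$. Obtain $H=G(n,c'/n)$ by thinning $G(n,c/n)$, and obtain $H'$ from $H$ by deleting all vertices of degree greater than $\Delta$. Fix also $\lambda>0$ and $r\in\mathbb N$. Below, $o_\Delta(1)$ tends to $0$ as $\Delta\to\infty$, uniformly in $\lambda$ and $r$.

Call an internal vertex $v$ of a path $Q\subseteq H$ \emph{anchored} if some non-backtracking walk of length $r+1$ in $H$ leaves $v$ along an edge not in $Q$, and afterwards visits only vertices of degree at most $\Delta$. Choose $y_0<y(c)$ with $c(1-y_0)<1$. For large $\Delta$, the Poisson($c'$) tree still survives with probability greater than $y_0$ after we remove every non-root individual with at least $\Delta$ children.

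Given that a fixed path of order $\Delta^2$ lies in $H$, the explorations from its vertices converge to independent Poisson($c'$) trees. So, for a small constant $\kappa=\kappa(c)>0$, the expected number of paths of order $\Delta^2$ in $H$ with fewer than $\kappa\Delta^2$ anchored vertices is at most
\[
(1+o(1))\,nc^{\Delta^2}\,\PP\big(\Bin(\Delta^2-2,y_0)<\kappa\Delta^2\big)\le n\ee^{-\kappa\Delta^2}.
\]

Take paths of order $\Delta^3$ in $G(n,c/n)$ from Corollary \ref{c:paths}. Discard those not contained in $H'$, and those with fewer than $\kappa\Delta^2$ anchored vertices among their first $\Delta^2$ or among their last $\Delta^2$ vertices. The expected number of vertices lost is at most
\[
n\big(\Delta^{-1}+\Delta^3\,\PP(\mathrm{Poisson}(c)>\Delta)+\Delta^3\ee^{-\kappa\Delta^2}+o(1)\big)=o_\Delta(1)n.
\]

Let $\theta=\Delta^{-3/2}$. For an edge $e$ of a remaining path, let $a_e$ be the smaller of the numbers of anchored vertices on its two sides, and put $w_e=\min\{1,\theta(a_e-1)^+\}$. Put $w_e=0$ for all other edges. Then $w$ vanishes on the first and last edge of each path, and equals $1$ outside the two end segments of order $\Delta^2$. The weights of consecutive edges differ by at most $\theta$. They differ only if the common vertex is anchored and has anchored vertices on both sides; call such a vertex a \emph{step}.

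Obtain $H''$ from $H'$ by $r$ rounds of deleting all edges that meet a leaf. The number of leaves never increases, and different rounds have different leaves, so $H''$ has at most $n/r$ leaves. An edge survives if it extends to a non-backtracking walk with $r$ further edges on each side. Hence every step has degree at least three in $H''$.

Now let
\[
x=\theta\,\mathbf 1_{E(H'')}+(1-\theta\Delta)w.
\]
Then $x_e\le1$ and $s_v\le1$ throughout. Suppose that $v$ has degree $j\ne1$ in $H''$, and let $e\ni v$. Then
\[
2(s_v-x_e)=\sum_{e'\ni v,\ e'\ne e}x_{e'}-x_e\ge\theta(j-2)^+-\theta\,\mathbf 1_{\{v\text{ is a step}\}}\ge0.
\]
So only the leaves of $H''$ contribute to the defect, and $\dft(x)\le n/r$. As $\EE|x|\ge(f(c)-o_\Delta(1))n$, we get $f_\lambda(c')\ge f(c)-o_\Delta(1)-\lambda/r$. Let $r\to\infty$, and then take the infimum over $\lambda$. This gives $f(c')\ge f(c)-o_\Delta(1)$, as required.
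\end{proof}

\subsection{Lengthening the paths}

We return to $G\in\cG_C$.

\begin{lemma}\label{l:long}
For every $\zeta>0$ there are a constant $\delta>0$ and an integer $L=d^{\omega(1)}$ with the following property. If $T_1$ contains each vertex independently with probability $\delta$, then \whp\ $G_p-T_1$ has disjoint paths of order $L$ that cover at least $(f(c)-\zeta)n$ vertices.
\end{lemma}
\begin{proof}
Place each vertex, independently, in at most one of the sets $T_1,T_2,\dots$, choosing $T_j$ with probability $\delta/j^2$. Let $T=\bigcup_jT_j$ and $j_1=\lceil\ln^2d\rceil$. \textbf{Whp} all but $n/d$ vertices have at least $\delta d/(2j^2)$ neighbours in $T_j$, in $G$, for every $j\le j_1$.

Choose $\delta$ small, and then a constant $j_0$ large. Define
\[
\ell_{j_0}=2^{j_0},\qquad b_j=\lceil\ell_j/j^2\rceil,\qquad\ell_{j+1}=2(\ell_j-b_j).
\]
By induction, $2^{j-1}\le\ell_j\le2^j$. By Lemma \ref{l:coup}, Corollary \ref{c:paths} and Lemma \ref{l:cont}, \whp\ $G_p-T$ has a family $\cP_{j_0}$ of disjoint paths of order $\ell_{j_0}$ that covers at least $(f(c)-\zeta/2)n$ vertices.

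For $j_0\le j<j_1$ we turn a family $\cP_j$ of paths of order $\ell_j$ into a family $\cP_{j+1}$. We expose only the edges between $T_j$ and $\cP_j$, and none of these has been exposed before. The \emph{tail} of a path in $\cP_j$ consists of its last $b_j$ vertices. A vertex $z\in T_j$ with open edges to two different tails \emph{merges} the two paths: it yields a path with at least $\ell_{j+1}$ vertices, which we shorten to exactly $\ell_{j+1}$.

Fix a subfamily of at least $n/(j^2\ell_j)$ paths, and let $Y$ be the union of their tails. Then $|Y|\ge n/j^4$, so $G$ has at least $\delta nd/(3j^6)$ edges between $Y$ and $T_j$. Write $d_Y(z)$ for the number of neighbours of $z$ in $Y$, in $G$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:cs}
\sum_{z\in T_j}d_Y(z)^2\ge\frac{\delta^2nd^2}{9j^{12}}.
\end{equation}

Pairs of neighbours in a single tail $Q$ contribute little to this sum. Indeed, let $h=2C\log_2((d+1)2^{j_1})=O(\ln^2d)$, and let $Z=\{z\in T_j:d_Q(z)\ge h\}$. By Lemma \ref{l:host}(i),
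\[
h|Z|\le e_G(Z\cup Q)\le h(|Z|+|Q|)/4.
\]
So $|Z|\le|Q|$, and at most $h|Q|$ edges join $Z$ to $Q$. Hence $\sum_{z\in T_j}d_Q(z)^2\le2hd|Q|$. Summed over all tails, this is $O(nd\ln^2d)$, which is negligible in \eqref{e:cs}.

If $z$ has $a_z$ pairs of neighbours in different tails of the subfamily, then it merges two of its paths with probability at least $a_zp^2(1-p)^d$, independently for different $z$. The expected number of such $z$ is therefore at least $\alpha n/j^{12}$, for a constant $\alpha=\alpha(c,\delta)>0$. There are at most $2^{n/\ell_j}$ subfamilies, and $\ell_j\ge2^{j-1}$. So, for large $j_0$, with probability $1-\exp(-\Omega(n/j^{12}))$ every subfamily of at least $n/(j^2\ell_j)$ paths has more than $n/\ell_j$ merging vertices.

Since $|\cP_j|\le n/\ell_j$, we can greedily merge pairs of paths through distinct vertices until fewer than $n/(j^2\ell_j)$ paths are unmerged. Discard these, and let $\cP_{j+1}$ be the family of merged paths. The number of covered vertices drops by at most $3n/j^2$. The total loss over all $j\ge j_0$ is at most $\zeta n/2$, so we may take $L=\ell_{j_1}$.
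\end{proof}

\subsection{Proof of Theorem \ref{t:cyc}}

It remains to find a cycle of length $(f(c)-O(\zeta))n$, for any small constant $\zeta>0$. The theorem then follows, with $f(c)<1$ because a positive fraction of the vertices are isolated.

We will have a family $\cP$ of disjoint open paths of order $L$, covering at least $(f(c)-2\zeta)n$ vertices. The \emph{head} and the \emph{tail} of a path are now its first and its last $\lceil\zeta L\rceil$ vertices. A \emph{link} from $P$ to $P'$ is an open path from the tail of $P$ to the head of $P'$ whose interior avoids $\cP$. Call a subfamily of $\cP$ \emph{big} if it has at least $\zeta n/L$ paths. We will choose links one at a time. Some links will be designated \emph{available}, in such a way that
\begin{enumerate}[(L1)]
\item available links are internally disjoint from those already chosen, and the set of available links only shrinks;
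\item while at most $|\cP|$ links have been chosen, there is an available link from any big subfamily to any other big subfamily disjoint from it.
\end{enumerate}

These properties suffice, by the depth-first search argument of \cite{BKS}. Keep a stack of paths. If there is an available link from the top path to an unvisited path, choose the link and push that path. Otherwise pop the top path and call it finished. When the stack is empty, push any unvisited path.

At some moment the finished and the unvisited paths are equally many. By (L1) there is no available link from the former to the latter, so by (L2) neither family is big. Hence the stack holds at least $|\cP|-2\zeta n/L$ paths, linked in order. Close a cycle by a link from one of the last $\lceil\zeta n/L\rceil$ of them to one of the first $\lceil\zeta n/L\rceil$. This cycle has length at least $(f(c)-O(\zeta))n$.

\paragraph{The complete graph.}
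Choose $\delta>0$ with $f(c-2\delta)\ge f(c)-\zeta$, and let $L$ be a large constant. The graph $G_p$ contains the union of independent copies of $G(n,(c-2\delta)/n)$ and $G(n,\delta/n)$. Take $\cP$ in the first copy, by Corollary \ref{c:paths}. The available links are the edges of the second copy from a tail to a head. Then (L1) is trivial, and (L2) fails with probability at most $4^{n/L}\exp(-\delta\zeta^4n)=o(1)$.

\paragraph{Product graphs.}
Write $G=G'\square G''$, where $G''$ is the product of $\lceil\log_2(1/\zeta)\rceil$ base graphs. Then $G'\in\cG_C$ has degree $d-O(1)$, so all our results apply to it. Call the copies $G'\times\{z\}$ \emph{layers} and the copies $\{a\}\times G''$ \emph{fibres}. Reserve one layer $G'\times\{z_0\}$, which contains at most $\zeta n$ vertices. Let $L^0\subseteq V(G')$ be the giant component of this layer after percolation.

Choose a single random set $T_1\subseteq V(G')$ as in Lemma \ref{l:long}, and apply that lemma in each of the other layers. This gives $\cP$, with $L=d^{\omega(1)}$. The paths avoid the reserved layer and the fibres over $T_1$, and no edge meeting this layer or these fibres has been exposed.

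Let $Y$ be the union of the tails, or the union of the heads, of a big subfamily. Then $|Y|\ge\zeta^2n$. Call $a\in T_1$ a \emph{portal} for $Y$ if
\begin{enumerate}[(i)]
\item all edges of the fibre over $a$ are open, and some open edge joins this fibre to $Y$;
\item $a\in L^0$.
\end{enumerate}
\textbf{Whp} all but $o(n)$ vertices of $G'$ have at least $\delta d/2$ neighbours in $T_1$. Then $\Omega(n)$ fibres over $T_1$ are adjacent to $Y$ in $G$. Each of them satisfies (i) independently, with probability at least $p^{|E(G'')|+1}=d^{-O(1)}$, and independently of the reserved layer. Apply Chernoff's bound to (i), and then Lemma \ref{l:conc} in the reserved layer, whose large components \whp\ form $L^0$. The failure probability for each $Y$ is $\exp(-n/d^{O(1)})$, and there are at most $2^{1+n/L}$ choices of $Y$. So there is a constant $M$ such that \whp\ every $Y$ has at least $n/d^M$ portals.

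A \emph{trace} is an open path in $L^0$ with at most $d^2$ vertices, from a portal for a set of tails to a portal for a set of heads. Together with the fibres over its two ends, a trace yields a link. (If the trace is a single vertex, the link stays within one fibre.) We call this link available if its trace avoids the union $U$ of the traces chosen earlier. Then (L1) holds.

To check (L2), note that $|U|\le d^2n/L=n/d^{\omega(1)}$. By Theorem \ref{t:exp}(b), every $S\subseteq L^0$ with $n/(2d^M)\le|S|\le|L^0|/2$ has $\Omega(|S|/d)$ neighbours in $L^0\setminus U$. Starting from either set of portals with $U$ removed, we therefore reach more than half of $L^0$ within $O(d\ln d)$ steps in $L^0\setminus U$. The two sets reached must meet, and this gives the required trace. \qed

\section{Discussion and open questions}\label{s:dis}

Our description of $f$ is a limit of values of linear programmes, and we have no closed form for it. By Theorem \ref{t:cyc}, questions about $f$ can now be studied in whichever host is most convenient.

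\begin{question}
Does $f(1+\epsilon)/\epsilon^2$ converge as $\epsilon\to0$? Is $f$ analytic on $(1,\infty)$?
\end{question}

Lemma \ref{l:loc} and Corollary \ref{c:paths} hold for every regular host of growing degree, so $(f(c)+o(1))n$ is always an upper bound on the circumference. It would be interesting to know which expansion assumptions make this bound tight. The middle layer graph, raised in \cite{ADEKKL}, is a natural first case.

Finally, Theorems \ref{t:exp} and \ref{t:diam} give orders of magnitude but not leading constants. We leave the following open.

\begin{question}
For fixed $c>1$, does the diameter of the giant component of $Q^d_{c/d}$, divided by $d$, converge in probability?
\end{question}

\end{document}
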